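\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem*{mthm*}{Main Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{col}{Corollary}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\title{Low dilatation pseudo-Anosovs from covers of the Borromean rings complement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
On a surface of fixed genus $g\geq 2$ with $n$ punctures, the least entropy of a pseudo-Anosov homeomorphism has order $\frac{\log n}{n}$. Li showed that an entropy bound $162g\frac{\log n}{n}$ does not bound the volume of the mapping torus. We give a short proof, in which the mapping tori are finite covers of the Borromean rings complement and the entropy is estimated by differentiating one explicit vector field. The proof replaces $162g$ by any constant greater than $3$, and gives volumes of the largest possible order, $\log n$.
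\end{abstract}

\section{Introduction}

Write $S_{g,n}$ for the orientable surface of genus $g$ with $n$ punctures. A pseudo-Anosov $f:S_{g,n}\to S_{g,n}$ has a stretch factor $\lambda(f)$, an entropy $\log\lambda(f)$, and a hyperbolic mapping torus $M_f$. Let $l_{g,n}$ be the least entropy that occurs on $S_{g,n}$. Penner \cite{penner} proved that $l_{g,0}$ has order $\frac1g$. Farb, Leininger and Margalit \cite{flm} then showed that, for each $L$, the pseudo-Anosovs on closed surfaces with $\log\lambda(f)\leq\frac Lg$ have mapping tori that are Dehn fillings of finitely many manifolds. In particular their volumes are bounded.

If instead the genus is fixed and the number of punctures grows, an extra logarithm appears \cite{tsai}.

\begin{thm}[Tsai]
For each $g\geq2$ there is $c_g\geq 1$ such that $\frac{\log n}{c_gn}<l_{g,n}<\frac{c_g\log n}{n}$ for all $n\geq3$.
\end{thm}

The natural class of low dilatation maps in genus $g$ is therefore
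\[
\Psi_{g,L}=\Big\{f:S_{g,n}\to S_{g,n}\ \Big|\ n\geq2,\ f\text{ is pseudo-Anosov},\ \log\lambda(f)\leq L\frac{\log n}{n}\Big\}.
\]
Li \cite{li} discovered that this class admits no volume bound.

\begin{thm}[Li]\label{li}
If $g\geq2$ and $L\geq162g$, then $\Psi_{g,L}$ contains a sequence of maps whose mapping tori have volume tending to infinity.
\end{thm}

We give a simpler proof of Theorem \ref{li}, which also yields a stronger statement. Let $V_8$ be the volume of the regular ideal hyperbolic octahedron.

\begin{mthm*}
Let $g\geq2$ and $L>3$. For each $k\geq1$ there is $f_k:S_{g,n_k}\to S_{g,n_k}$ in $\Psi_{g,L}$ such that $M_{f_k}$ has at least $2k+1$ cusps and
\[
\vol(M_{f_k})=6kV_8 .
\]
Moreover, $\vol(M_{f_k})\geq c\log n_k$ for a constant $c=c(g,L)>0$.
\end{mthm*}

The order $\log n_k$ cannot be improved. Indeed, the inequality $\vol(M_f)\leq3\pi|\chi(S_{g,n})|\log\lambda(f)$ of Kojima and McShane \cite{km} gives $\vol(M_f)\leq 3\pi(2g-1)L\log n$ on $\Psi_{g,L}$. Counting cusps recovers \cite[Corollary 1]{li}, now for every $L>3$.

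\begin{col}\label{cor}
If $g\geq2$ and $L>3$, no finite set of compact 3-manifolds produces every $M_f$, $f\in\Psi_{g,L}$, by Dehn filling.
\end{col}

Li starts from braids of Hironaka and Kin \cite{hk}. Volume is created by drilling a tall stack of curves, each lying in a fiber, and then performing long Dehn fillings on them. This requires a proof of hyperbolicity, cutting and gluing along totally geodesic surfaces, the hyperbolic Dehn surgery theorem, and a comparison of different fibrations. The entropy is then bounded by counting paths in the transition graph of a train track map.

We keep Li's idea of a stack of curves, but we never fill them. Our curves are straight circles in a 3-torus, and we use a linear fibration transverse to all of them, so that they simply contribute punctures. Their complement covers the Borromean rings complement, which gives both the pseudo-Anosov property and the exact volume. The monodromy is the time-one map of an explicit flow, and its entropy is bounded by a Lipschitz constant. No train tracks, Dehn surgery or fibered face theory are needed.

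Several other ingredients have earlier sources. Raising the genus by a cover branched over boundedly many punctures is Tsai's device \cite{tsai}, also used by Li. Kin and Takasawa \cite{kt} obtained entropy of order $\frac{\log n}{n}$ by varying the fibration of one fixed manifold. The link complements we use are not new: complements of straight circles (``rods'') in the 3-torus are studied by Hui and Purcell \cite{hp} and by Do, Hui and Purcell \cite{dhp}, who also twist along annuli as we do in Lemma \ref{cover}. Closely related octahedral manifolds appear in \cite{agol,rpp}. Shrinking an invariant direction to make a shear small, as in Lemma \ref{stretch}, is the familiar trick behind adapted norms in dynamics. What we add is the choice of fibration and the estimate in Lemma \ref{stretch}.

Section 2 collects the standard facts we use. Section 3 describes the link and its fibration, states Theorem \ref{main} for punctured tori, and deduces the Main Theorem. Section 4 proves Theorem \ref{main}.

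Our construction says nothing about $L\leq3$. It also leaves open Li's question of whether the maps realizing $l_{g,n}$ can have unbounded volume.

\section{Background}

\subsection{Fibered 3-manifolds}

Let $S=S_{g,n}$ have negative Euler characteristic, and let $f:S\to S$ be an orientation preserving diffeomorphism. Its mapping torus is
\[
M_f=S\times[0,1]\,/\,(p,1)\sim(f(p),0).
\]
We call $f$ pseudo-Anosov if it is isotopic to a pseudo-Anosov homeomorphism. A lift of such a map to a finite cover is pseudo-Anosov with the same stretch factor, since the invariant foliations lift. We need only the easy (``only if'') direction of the next theorem \cite{thurston}.

\begin{thm}[Thurston]\label{thurston}
$M_f$ has a complete hyperbolic metric of finite volume if and only if $f$ is pseudo-Anosov.
\end{thm}

If $f$ is pseudo-Anosov and $a,b$ are essential simple closed curves, their geometric intersection numbers satisfy
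\begin{equation}\label{growth}
\lim_{j\to\infty} i(f^j(a),b)^{1/j}=\lambda(f);
\end{equation}
see \cite[Expos\'e 12]{flp} and \cite[Chapter 14]{fm}. This has the following well-known consequence. We include the proof because our metric will be incomplete.

\begin{prop}\label{lip}
If $f$ is pseudo-Anosov and $\|Df\|\leq K$ everywhere for some Riemannian metric on $S$, complete or not, then $\lambda(f)\leq K$.
\end{prop}

\begin{proof}
Take smooth essential simple closed curves $a,b$, and a compact annulus $A\cong b\times[0,1]$ around $b$. Let $h:A\to[0,1]$ be the projection and $C=\max_A\|dh\|$. The curve $f^j(a)$ meets each level curve of $h$ at least $i(f^j(a),b)$ times, so
\[
i(f^j(a),b)\leq\int_{f^j(a)\cap A}|dh|\leq C\,\mathrm{length}(f^j(a))\leq CK^j\,\mathrm{length}(a).
\]
Now apply \eqref{growth}.
\end{proof}

\subsection{Hyperbolic geometry}

We use a single hyperbolic manifold, together with the fact that volume is multiplicative under finite covers. In coordinates $(x,y,z)$ on $(\R/\Z)^3$, let
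\[
B=(\R/\Z)^3\setminus\Big(\{y=z=0\}\cup\{x=\tfrac12,\ z=\tfrac12\}\cup\{x=0,\ y=\tfrac12\}\Big).
\]

\begin{prop}\label{borromean}
$B$ is homeomorphic to the complement of the Borromean rings in $S^3$. It has a complete hyperbolic metric of volume $2V_8$.
\end{prop}

Both statements are classical. See \cite[Section 2]{hp} for the homeomorphism, and \cite[Chapter 3]{notes} for the decomposition into two regular ideal octahedra.

\section{Reduction}

Fix integers $g\geq2$, $k\geq1$, $r\geq1$ and $m\geq g$, with $m$ coprime to $g-1$. Consider the 3-torus
\[
T=\R/(2k+r)\Z\ \times\ \R/\Z\ \times\ \R/\Z
\]
with coordinates $(x,y,z)$. It contains the disjoint circles $R_0=\{y=z=0\}$ and
\[
R_j=\{x=j,\ u_j=\tfrac12\}\quad(1\leq j\leq2k),\qquad
u_j=\begin{cases}
z& j\text{ odd},\\
y-z& j\text{ even},\ j<2k,\\
y& j=2k.
\end{cases}
\]
Let $M=T\setminus(R_0\cup\dots\cup R_{2k})$, and define
\[
\phi:T\to\R/\Z,\qquad \phi(x,y,z)=mx+my+(g-1)z.
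\]
We think of $m$ as very large. Then $\phi$ winds many times along every circle except $R_{2k}$, over which we will branch. The parameter $r$ measures the empty gap that follows $R_{2k}$ in the $x$ direction.

\begin{thm}\label{main}
With this notation:
\begin{enumerate}
\item[(1)] $M$ is hyperbolic and $\vol(M)=2kV_8$.
\item[(2)] $\phi|_M$ is a fibration. Its fiber $S$ is a torus with $N$ punctures, where $m\leq N\leq m(r+5k)$, and exactly $g-1$ of the punctures lie on $R_{2k}$.
\item[(3)] The monodromy $f:S\to S$ is pseudo-Anosov, and
\[
\log\lambda(f)\leq\frac1m\Big(15+\frac{\log m}{r}\Big).
\]
\end{enumerate}
\end{thm}

We first explain how this implies the results of the introduction.

\begin{proof}[Proof of the Main Theorem]
The manifold $T\setminus R_{2k}$ is the product of a once-punctured $(x,y)$-torus and the $z$-circle. Send the two standard generators of the fundamental group of the punctured torus to the permutations $(12)$ and $(23)$, and send the $z$-circle to the identity. This defines a 3-fold cover of $T\setminus R_{2k}$. A meridian of $R_{2k}$ is the commutator of the two generators, so it acts as a 3-cycle. Let $\widetilde M$ and $\widetilde S$ be the preimages of $M$ and $S$.

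Each of the $g-1\geq1$ punctures of $S$ on $R_{2k}$ is encircled by a meridian of $R_{2k}$. Hence $\widetilde S$ is connected, and each of these punctures has one preimage. Every other puncture has three. By the Riemann--Hurwitz formula, filling in the punctures of $\widetilde S$ gives a closed surface of Euler characteristic $-2(g-1)$. Thus $\widetilde S\cong S_{g,n}$, where $n=3N-2(g-1)$ satisfies
\[
m\leq n\leq3m(r+5k).
\]
The manifold $\widetilde M$ is the mapping torus of a lift $\widetilde f:\widetilde S\to\widetilde S$ of $f$, which is pseudo-Anosov with $\lambda(\widetilde f)=\lambda(f)$. Since $\widetilde M$ is a 3-fold cover of $M$, it has volume $6kV_8$ and at least $2k+1$ cusps.

Given $k$, take $r=qk$ and $m=g^{qr}$, where $q$ is a positive integer. Then $m\geq g$ and $m$ is coprime to $g-1$. By Theorem \ref{main},
\[
\frac{n\log\lambda(\widetilde f)}{\log n}
\leq\frac{3(r+5k)}{\log m}\Big(15+\frac{\log m}{r}\Big)
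=3\Big(1+\frac5q\Big)\Big(1+\frac{15}{q\log g}\Big).
\]
The right side does not involve $k$, and tends to $3$ as $q\to\infty$. Fix $q$ so that it is at most $L$. (For $L\geq162g$, one can take $q=2$.) Then $f_k=\widetilde f$ lies in $\Psi_{g,L}$ for every $k$. Finally, $n_k=n\leq3(q+5)k\,g^{q^2k}$, so $\log n_k$ is at most a constant multiple of $k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Dehn filling never increases the number of boundary components, whereas $M_{f_k}$ has at least $2k+1$ cusps.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{lem}\label{cover}
$M$ is homeomorphic to a $k$-fold cover of $B$.
\end{lem}

\begin{proof}
Shrinking the gap does not change the homeomorphism type of $M$, so in this proof we take $x\in\R/2k\Z$. Then $R_{2k-1}$, $R_{2k}$, $R_1$ lie at the levels $x=-1,0,1$. Let $M'$ be the link complement obtained by replacing $R_{2k}=\{x=0,\ y=\frac12\}$ with $R'=\{x=0,\ y-z=\frac12\}$. The map
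\[
(x,y,z)\mapsto(x/2,\ y-z,\ z)
\]
is a $k$-fold covering $M'\to B$.

To identify $M$ with $M'$, we twist along the annulus $\{|x|\leq1,\ z=\frac12\}$ between $R_{2k-1}$ and $R_1$. Explicitly, for $|x|\leq k$ and $|z|\leq\frac12$ put
\[
\theta(x,z)=\begin{cases}
z\,|2z|^{|x|/(1-|x|)}& |x|<1\text{ and }z\neq0,\\
0&\text{otherwise}.
\end{cases}
\]
Modulo $1$, this is a well-defined function on the $(x,z)$-torus, and it is continuous away from the points $(\pm1,\frac12)$. So $(x,y,z)\mapsto(x,\,y+\theta(x,z),\,z)$ is a homeomorphism of the complement of $R_1\cup R_{2k-1}$. It fixes $R_0$ and $R_2,\dots,R_{2k-2}$, where $\theta=0$. Since $\theta(0,z)=z$, it carries $R_{2k}$ to $R'$.
\end{proof}

Next we write down a flow. Let $v_j$ be the constant vector field that is parallel to $R_j$ and has $d\phi(v_j)=1$:
\[
v_0=\frac{\partial_x}{m},\qquad
v_j=\begin{cases}
\partial_y/m& j\text{ odd},\\
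(\partial_y+\partial_z)/(m+g-1)& j\text{ even},\ 0<j<2k,\\
\partial_z/(g-1)& j=2k.
\end{cases}
\]
Choose a smooth $\rho:\R\to[0,1]$, supported in $[-\frac14,\frac14]$, with $\rho(0)=1$ and $|\rho'|\leq5$. We also regard $\rho$ as a bump function on each coordinate circle. For $1\leq j\leq2k$ let $\rho_j=\rho(x-j)\,\rho(u_j-\frac12)$. These functions have disjoint supports and vanish on $R_0$, and $\rho_j=1$ on $R_j$. Let $\psi_t$ be the flow on $T$ of
\[
X=v_0+\sum_{j=1}^{2k}\rho_j\,(v_j-v_0).
\]

\begin{lem}\label{fiber}
Part (2) of Theorem \ref{main} holds, and the monodromy is $f=\psi_1|_S$.
\end{lem}

\begin{proof}
We have $X=v_j$ on $R_j$ for $0\leq j\leq 2k$, and $d\phi(X)=1$ everywhere. So $\psi_t$ preserves $M$ and $\phi\circ\psi_t=\phi+t$. Hence $M$ is the mapping torus of the restriction of $\psi_1$ to $S=M\cap\phi^{-1}(0)$.

The degrees of $\phi$ on the three coordinate circles are $m(2k+r)$, $m$ and $g-1$. Their greatest common divisor is $1$, so $\phi^{-1}(0)$ is a single torus. It meets each $R_j$ transversely, and the number of intersection points is the degree of $\phi|_{R_j}$. This degree is $m(2k+r)$ for $j=0$, $m$ for odd $j$, $g-1$ for $j=2k$, and $m+g-1$ for the other $k-1$ values of $j$. The total is
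\[
N=m(r+4k-1)+k(g-1),
\]
which lies between $m$ and $m(r+5k)$ because $g\leq m$.
\end{proof}

All the vectors $v_j$ have size of order $\frac1m$, except for $v_{2k}$. Near $R_{2k}$, however, $X$ does not depend on $z$, so there we can afford to shrink the $z$ direction by a factor of $m$. Undoing this across the gap is what produces the logarithm.

\begin{lem}\label{stretch}
There is a Riemannian metric on $T$ for which
\[
\log\|D\psi_1\|\leq\frac1m\Big(15+\frac{\log m}{r}\Big)\quad\text{everywhere}.
\]
\end{lem}

\begin{proof}
Choose a smooth positive function $w$ on the $x$-circle with
\[
w=1\text{ on }[\tfrac12,\,2k-\tfrac12],\qquad
w=\tfrac1m\text{ on }[2k-\tfrac14,\,2k+\tfrac14],\qquad
\frac{w'}{w}\leq\frac{\log m}{r}.
\]
This is possible because $w$ may fall as fast as we like, and the arc $[2k+\frac14,\,2k+r+\frac12]$ on which it must rise has length greater than $r$. We use the metric
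\[
dx^2+dy^2+w(x)^2\,dz^2 .
\]

For $1\leq j\leq 2k$, on the support of $\rho_j$ we have
\[
\|v_j\|\leq\frac{\sqrt2}{m}\qquad\text{and}\qquad\|du_j\|\leq\sqrt2 .
\]
For $j<2k$ this holds because $w=1$ there. For $j=2k$ it holds because $w=\frac1m$ and $du_{2k}=dy$. Now $v_0$ has length $\frac1m$ and is orthogonal to $v_j$, while $dx$ has length $1$ and is orthogonal to $du_j$. Therefore $\|v_j-v_0\|\leq\sqrt3/m$ and $\|d\rho_j\|\leq5\sqrt3$ on the support of $\rho_j$.

Let $\xi(t)=D\psi_t(\xi(0))$ be a tangent vector carried along an orbit, with components $(\xi_x,\xi_y,\xi_z)$. Differentiating the components in $t$ gives
\[
\dot\xi=\sum_{j=1}^{2k}d\rho_j(\xi)\,(v_j-v_0).
\]
At most one term is nonzero at any point, so $\|\dot\xi\|\leq\frac{15}{m}\|\xi\|$. Along the orbit, $\dot x=(1-\sum_j\rho_j)/m$ lies in $[0,\frac1m]$. Hence
\[
\frac12\frac{d}{dt}\|\xi\|^2
=\langle\xi,\dot\xi\rangle+\frac{w'}{w}\,\dot x\,w^2\xi_z^2
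\leq\Big(\frac{15}{m}+\frac{\log m}{rm}\Big)\|\xi\|^2 .
\]
Integrating from $t=0$ to $t=1$ proves the lemma.
\end{proof}

We can now complete the proof of Theorem \ref{main}. Lemma \ref{cover} and Proposition \ref{borromean} give (1), and Lemma \ref{fiber} gives (2). By (1) and Theorem \ref{thurston}, $f$ is pseudo-Anosov. Restricting the metric of Lemma \ref{stretch} to $S$ and applying Proposition \ref{lip} gives the bound in (3). \qed

\begin{thebibliography}{FLM11}

\bibitem[Ago03]{agol}
I.~Agol, \emph{Small 3-manifolds of large genus}, Geom. Dedicata \textbf{102} (2003), 53--64.

\bibitem[DHP24]{dhp}
N.~Do, C.~O.~Y. Hui and J.~S. Purcell, \emph{Volume bounds for hyperbolic rod complements in the 3-torus}, arXiv:2409.02357.

\bibitem[FLM11]{flm}
B.~Farb, C.~J. Leininger and D.~Margalit, \emph{Small dilatation pseudo-Anosov homeomorphisms and 3-manifolds}, Adv. Math. \textbf{228} (2011), 1466--1502.

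\bibitem[FLP12]{flp}
A.~Fathi, F.~Laudenbach and V.~Po\'enaru, \emph{Thurston's work on surfaces}, Mathematical Notes 48, Princeton University Press, 2012.

\bibitem[FM12]{fm}
B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[HK06]{hk}
E.~Hironaka and E.~Kin, \emph{A family of pseudo-Anosov braids with small dilatation}, Algebr. Geom. Topol. \textbf{6} (2006), 699--738.

\bibitem[HP24]{hp}
C.~O.~Y. Hui and J.~S. Purcell, \emph{On the geometry of rod packings in the 3-torus}, Bull. Lond. Math. Soc. \textbf{56} (2024); arXiv:2212.04662.

\bibitem[KM18]{km}
S.~Kojima and G.~McShane, \emph{Normalized entropy versus volume for pseudo-Anosovs}, Geom. Topol. \textbf{22} (2018), 2403--2426.

\bibitem[KT16]{kt}
E.~Kin and M.~Takasawa, \emph{The boundary of a fibered face of the magic 3-manifold and the asymptotic behavior of minimal pseudo-Anosov dilatations}, Hiroshima Math. J. \textbf{46} (2016), 271--287.

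\bibitem[Li19]{li}
S.~Li, \emph{Low dilatation pseudo-Anosovs on punctured surfaces and volume}, arXiv:1912.13299.

\bibitem[Pen91]{penner}
R.~C. Penner, \emph{Bounds on least dilatations}, Proc. Amer. Math. Soc. \textbf{113} (1991), 443--450.

\bibitem[RPP23]{rpp}
J.~A. Rodr\'iguez Migueles, T.~Pinsky and J.~S. Purcell, \emph{Arithmetic modular links}, arXiv:2307.09409.

\bibitem[Thu78]{notes}
W.~P. Thurston, \emph{The geometry and topology of three-manifolds}, lecture notes, Princeton University, 1978.

\bibitem[Thu82]{thurston}
W.~P. Thurston, \emph{Three-dimensional manifolds, Kleinian groups and hyperbolic geometry}, Bull. Amer. Math. Soc. (N.S.) \textbf{6} (1982), 357--381.

\bibitem[Tsa09]{tsai}
C.-Y. Tsai, \emph{The asymptotic behavior of least pseudo-Anosov dilatations}, Geom. Topol. \textbf{13} (2009), 2253--2278.

\end{thebibliography}
\end{document}
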